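\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.1cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of ergodicity for odd logarithmic cocycles over symmetric IETs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berk, Trujillo and Ulcigrai proved that, over almost every interval exchange transformation with a symmetric permutation, a cocycle which has non-trivial symmetric logarithmic singularities and is odd on each exchanged interval defines an ergodic skew-product. We give a short proof of this theorem, which uses neither renormalization nor cancellation estimates for Birkhoff sums of the derivative. The proof does not need the singularities to be symmetric.
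\end{abstract}

\section{Introduction}

This paper is about the ergodicity of real extensions of \emph{interval exchange transformations} (IETs). Given an IET $T$ of $I:=[0,1)$ and a measurable function $\varphi:I\to\R$, called a \emph{cocycle}, consider the \emph{skew-product}
\[
T_\varphi(x,y)=(Tx,\ y+\varphi(x)),\qquad (x,y)\in I\times\R .
\]
It preserves the Lebesgue measure of the strip, which is infinite. For $k\in\Z$ we have $T_\varphi^k(x,y)=(T^kx,\,y+S_k\varphi(x))$, where the \emph{Birkhoff sums} are
\[
S_k\varphi:=\sum_{0\le q<k}\varphi\circ T^q\quad (k\ge0),\qquad
S_k\varphi:=-\sum_{k\le q<0}\varphi\circ T^q\quad (k<0).
\]

\subsection{Ergodicity of odd logarithmic cocycles}

Cocycles with logarithmic singularities come from Poincar\'e maps of extensions of locally Hamiltonian flows. Fr\k{a}czek and Ulcigrai \cite{FU12,FU21} obtained ergodic extensions of this kind over IETs, after correcting the cocycle by a non-explicit piecewise constant function. Berk, Trujillo and Ulcigrai \cite{BTU} then found an explicit ergodic class. We give a new proof of their main theorem, in the following form. The definitions are recalled in \S~\ref{sec:defs}.

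\begin{theorem}[Ergodicity of odd logarithmic cocycles]\label{thm:main}
Let $d\ge2$. Almost every symmetric IET $T$ of $d$ intervals has the following property. If a cocycle $\varphi$
\begin{enumerate}
\item has non-trivial logarithmic singularities (Definition~\ref{def:log}), and
\item is odd on each exchanged interval (Definition~\ref{def:odd}),
\end{enumerate}
then $T_\varphi$ is ergodic for the Lebesgue measure on $I\times\R$.
\end{theorem}

Theorem 1.1 of \cite{BTU} is the case in which $d\ge3$, $\varphi$ is of class $C^2$ and the singularities are \emph{symmetric}. Its application to flows in genus two is explained in \cite{BTU}, and we do not return to it.

The proof in \cite{BTU} shows that Birkhoff sums are tight and oscillate on partial rigidity sets. These sets are built from returns of the extended Rauzy--Veech induction to a specially chosen set of suspension data. Tightness rests on Ulcigrai's cancellation estimates \cite{U11} for the Birkhoff sums of the non-integrable function $\varphi'$, and this is where symmetric singularities are needed. Here we bound the Birkhoff sums of $\varphi'$ by the triangle inequality, and the construction uses one first return map at each scale. We quote only three classical facts about typical IETs, none of which involves a cocycle (see \S~\ref{sec:facts}).

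The triangle inequality loses a logarithm, which we recover by summing over many scales. This idea is due to Fayad and Lema\'nczyk \cite{FL} for rotations. It was brought to odd cocycles over symmetric IETs by Berk, Fr\k{a}czek and Trujillo \cite{BFT}, whose work is the closest to ours in method. Their basic result \cite[Theorem 1.1]{BFT} uses Rauzy--Veech induction and allows more general singularities, but it assumes that the branches of $\varphi$ are all increasing or all decreasing. This never holds for the cocycles of \cite{BTU} (see \S~\ref{sec:cocycles}). Variants of that result are applied in \cite{BFT} to asymmetric logarithmic singularities, so the asymmetric case of Theorem~\ref{thm:main} overlaps with \cite{BFT}, as well as with \cite{FL}.

\subsection{Outline of the proof}

Let $\sigma(x):=1-x$, and write $|A|$ for the Lebesgue measure of $A\subseteq I$. Instead of iterates of $T$ which are close to the identity, we look for iterates which are close to $\sigma$. We use the following variant of Schmidt's essential value criterion \cite{Sch}, which is proved in \S~\ref{sec:criterion}.

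\begin{proposition}[Ergodicity criterion]\label{prop:criterion}
Let $T$ be an ergodic symmetric IET and let $\varphi$ be odd on each exchanged interval. Suppose that there are $\gamma,\eta>0$ with the following property. For every $a\in[-\eta,\eta]$, every $\vep>0$ and every measurable set $A=\sigma A\subseteq(0,1)$ with $|A|>1-\gamma$, there are $x\in A$ and $r\in\Z$ such that
\begin{equation}\label{eq:criterion}
T^rx\in A,\qquad |T^rx-\sigma x|<\vep,\qquad |S_r\varphi(x)-a|<\vep .
\end{equation}
Then $T_\varphi$ is ergodic.
\end{proposition}

The points $x$ will be found in short intervals of the following type.

\begin{definition}[Reflected intervals]
An open interval $Q\subseteq I$ is \emph{reflected at time} $r\in\Z$ if $T^r$ translates $Q$ onto $\sigma Q$. Equivalently, $\sigma T^r$ acts on $Q$ as the reflection in its midpoint.
\end{definition}

First, by counting the fixed points of an involution, we find a reflected interval $P$ of length of order $1/n$ very close to a non-trivial singularity (Lemma~\ref{lem:base}). The floors $T^kP$, $|k|\le n$, are then reflected too, and on each of them the corresponding Birkhoff sum is odd about the midpoint.

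Next we compare the floors $T^kP$ and $T^{-k}P$. The difference of their Birkhoff sums contains the passage near the singularity, so at least one of the two sums takes all values in a fixed interval $[-\eta,\eta]$ (Proposition~\ref{prop:floors}). This comparison is what allows us to do without both cancellations and monotonicity.

Finally, by the trivial bound on the derivative, this sum is $\vep$-close to $a$ on a proportion of order at least $1/\log n$ of the floor. The construction works for $n=10^j$ with $j$ in a set of positive upper density, so these proportions have a divergent sum. A greedy selection of disjoint intervals then gives \eqref{eq:criterion}.

\section{Preliminaries and the ergodicity criterion}

\subsection{Basic definitions}\label{sec:defs}

\subsubsection{Symmetric IETs}

Let $\lambda=(\lambda_1,\dots,\lambda_d)$ have positive entries with sum $1$. Put
\[
u_0:=0,\qquad u_i:=\lambda_1+\dots+\lambda_i,\qquad I_i:=[u_{i-1},u_i),\qquad U:=\{u_0,\dots,u_d\}.
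\]
The \emph{symmetric IET} with lengths $\lambda$ reverses the order of the intervals $I_i$:
\[
Tx=x+1-u_{i-1}-u_i\qquad (x\in I_i).
\]
Thus $\sigma T$ reflects the interior of each $I_i$ in its midpoint, and
\begin{equation}\label{eq:endpoints}
Tu_{i-1}=\sigma u_i\quad(1\le i\le d),\qquad\text{in particular}\quad Tu_{d-1}=0 .
\end{equation}
``Almost every'' refers to the normalized Lebesgue measure $\Leb$ on the simplex of lengths.

\subsubsection{Odd logarithmic cocycles}\label{sec:cocycles}

Our cocycles are defined on $I\setminus U$. We say that $S_k\varphi(x)$ is \emph{defined} if none of its terms is evaluated at a point of $U$.

\begin{definition}[Logarithmic singularities]\label{def:log}
A cocycle $\varphi$ has \emph{logarithmic singularities} if, on the interior of each $I_i$,
\[
\varphi(x)=C_i^+\log(x-u_{i-1})+C_i^-\log(u_i-x)+g_i(x),
\]
where $C_i^\pm\in\R$ and $g_i$ is absolutely continuous with $g_i'$ of bounded variation. The \emph{weight} of the discontinuity $u_i$ is $C_{i+1}^+$ if $1\le i<d-1$, and $C_d^++C_1^+$ if $i=d-1$. The singularities are \emph{non-trivial} if some weight is non-zero, and \emph{symmetric} if $\sum_iC_i^+=\sum_iC_i^-$.
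\end{definition}

These are the notions used in \cite{BTU}. There each logarithm is extended periodically to all of $I$, which only changes the $g_i$ by functions that are smooth up to the endpoints.

\begin{definition}[Odd cocycles]\label{def:odd}
A cocycle $\varphi$ is \emph{odd on each exchanged interval} if $\varphi(u_{i-1}+u_i-x)=-\varphi(x)$ for all $i$ and all $x\in(u_{i-1},u_i)$.
\end{definition}

Oddness forces $C_i^-=-C_i^+$. If the singularities are also symmetric and non-trivial, then the $C_i^+$ take both signs, so the branches of $\varphi$ cannot all be monotone in the same direction.

Oddness is used only through the next identity, which comes from \cite{CFKU} and is also central in \cite{BTU}.

\begin{lemma}[Time reversal]\label{lem:reversal}
Let $\varphi$ be odd on each exchanged interval, $x\in(0,1)$ and $k\in\Z$. If $S_k\varphi(x)$ is defined, then so is $S_{-k}\varphi(\sigma x)$, and
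\[
T^{-k}\sigma x=\sigma T^kx,\qquad S_{-k}\varphi(\sigma x)=S_k\varphi(x).
\]
\end{lemma}

\begin{proof}
If $y\notin U$, then $y':=\sigma Ty$ satisfies $y'\notin U$, $Ty'=\sigma y$ and $\varphi(y')=-\varphi(y)$. So if $x_0,\dots,x_q$ is an orbit segment whose first $q$ points avoid $U$, then $\sigma x_q,\dots,\sigma x_0$ is another such segment, and $S_q\varphi(\sigma x_q)=-S_q\varphi(x_0)$. This is the claim both for $(x,k)=(x_0,q)$ and for $(x,k)=(x_q,-q)$.
\end{proof}

\subsubsection{Classical facts on typical IETs}\label{sec:facts}

The points $T^{-k}u_i$, with $0\le i<d$ and $0\le k<n$, cut $I$ into left-closed, right-open intervals. Let $\mathcal P_n$ be this partition, and let $e_n(T)$ be the length of its shortest atom. For $0\le k<n$, the map $T^k$ translates each atom into one of the $I_i$. We use the following results.

\begin{enumerate}[(F1)]
\item (Keane \cite{Ke}.) If $\lambda_1,\dots,\lambda_d$ are rationally independent, then every forward orbit and every backward orbit of $T$ is dense, and the orbits of $u_1,\dots,u_{d-1}$ are pairwise disjoint.
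\item (Masur \cite{Ma}, Veech \cite{Ve}.) For almost every $\lambda$, $T$ is ergodic for the Lebesgue measure.
\item (Boshernitzan \cite{Bo}.\footnote{See also \cite[\S 2]{Ch}, where the estimate is stated for the directional flows on any fixed translation surface. That form implies (F3) as follows. Let $\tau=(1,0,\dots,0,-1)$, and glue the opposite sides of the centrally symmetric polygon whose upper sides are the vectors $(\lambda_i,\tau_i)$. For $-\lambda_1<s<\lambda_d$, the flow in direction $(-s,1)$ induces on the horizontal diagonal the symmetric IET with lengths $\lambda+s\tau$. These parallel segments fill the simplex, so Fubini's theorem and dominated convergence apply.}) $\displaystyle\lim_{\delta\to0}\ \sup_{n\ge1}\ \Leb\{\lambda: e_n(T)<\delta/n\}=0$.
\end{enumerate}

\subsection{Proof of the ergodicity criterion}\label{sec:criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
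Let $F$ be a bounded measurable $T_\varphi$-invariant function. Then $\Phi(x):=F(x,\cdot)$ is a measurable map from $I$ to the separable Banach space $L^1(\R,e^{-|y|}dy)$. On this space the translation $\theta_sf:=f(\cdot+s)$ is jointly continuous in $(s,f)$. For almost every $x$, invariance gives
\begin{equation}\label{eq:equivariance}
\Phi(x)=\theta_{S_r\varphi(x)}\Phi(T^rx)\qquad\text{for all } r\in\Z .
\end{equation}
By Lemma~\ref{lem:reversal}, $\Phi\circ\sigma$ satisfies the same equation. Hence the set
\[
X_a:=\{x:\Phi(x)=\theta_a\Phi(\sigma x)\}
\]
is $T$-invariant up to a null set, and has measure $0$ or $1$.

Suppose that $|a|\le\eta$ and $|X_a|=0$. By Lusin's theorem there is a compact set $A\subseteq(0,1)\setminus X_a$ with $|A|>1-\gamma/2$ on which $\Phi$ is continuous and \eqref{eq:equivariance} holds. Apply the hypothesis to $A\cap\sigma A$ with $\vep\to0$. Along a subsequence, the resulting points $x$ converge to some $x_*\in A$, while the points $T^rx\in A$ converge to $\sigma x_*$ and $S_r\varphi(x)\to a$. Passing to the limit in \eqref{eq:equivariance} gives $x_*\in X_a$, a contradiction.

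So $|X_a|=1$ whenever $|a|\le\eta$. Comparing $X_a$ with $X_0$, we get $\theta_a\Phi=\Phi$ almost everywhere for each such $a$, and hence for each $a\in\R$. Thus $F$ is almost everywhere a function of $x$ alone, and it is constant because $T$ is ergodic.
\end{proof}

\section{Construction of the reflected intervals}

In \S\S~\ref{sec:towers}--\ref{sec:estimates} the lengths are rationally independent and $\varphi$ is as in Theorem~\ref{thm:main}. We fix a discontinuity $u\in\{u_1,\dots,u_{d-1}\}$ of weight $C\neq0$, and a number $0<\delta<1$.

\subsection{Good times and towers at a singularity}\label{sec:towers}

\begin{definition}[Good times]
An integer $n\ge1$ is \emph{$\delta$-good} if $e_{4n}(T)\ge\delta/n$.
\end{definition}

The next lemma is a standard consequence of this separation (compare \cite[\S 2]{Ch}).

\begin{lemma}[Tower at a singularity]\label{lem:tower}
Let $n$ be $\delta$-good, $\ell:=\delta/n$ and $L:=[u,u+\ell)$. Then, for $|k|\le n$:
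\begin{enumerate}[(i)]
\item $T^k$ is a translation on $L$, and the intervals $T^kL$ are pairwise disjoint;
\item no point $v\in U$ satisfies $0<|T^ku-v|<\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v\in U\setminus\{1\}$ and $0\le k\le 2n$. The interval $[T^{-k}v,T^{-k}v+\ell)$ is an initial segment of an atom of $\mathcal P_{4n}$, so $T^k$ translates it onto $[v,v+\ell)$.

Taking $v=u$, we see that $T^{-2n}L,\dots,L$ are initial segments of distinct atoms. They are therefore disjoint, and so are their images under $T^n$. Since $T^{-2n}L$ lies in an atom, $T^k=T^{2n+k}T^{-2n}$ translates $L$ into one of the $I_i$ when $|k|\le n$. This proves (i), and also (ii) for $v>T^ku$.

Suppose now that $v<T^ku<v+\ell$. If $k\le0$, then $v$ and $T^ku$ are distinct division points of $\mathcal P_{4n}$ at distance less than $\ell$. If $k>0$, the same is true of $T^{-k}v$ and $u$, by the first paragraph. Both cases contradict $e_{4n}(T)\ge\ell$.
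\end{proof}

\subsection{Involution fixed points and the base interval}\label{sec:base}

We now find a reflected interval next to $u$ by following the orbits of the midpoints of $I$ and of the $I_i$. These orbits are also followed in \cite{BTU}, and the symmetry of induced maps is exploited in \cite{BTW}. The count below is a geometric analogue of the counting of palindromes and return words in \cite{BMP,BDGZ}.

\begin{lemma}[A reflected interval next to the singularity]\label{lem:base}
For every sufficiently large $\delta$-good $N$ there is an open interval $P\subseteq(u,u+1/N)$ of length $\frac{\delta}{(d+3)N}$, reflected at some time $h\ge1$, such that $P,TP,\dots,T^{h-1}P$ are pairwise disjoint intervals which do not meet $U$.
\end{lemma}

\begin{proof}
Put $J:=(u,u+1/N)$, $K:=J\cup\sigma J$ and $Z:=U\cup\partial K$. Since $u\neq1/2$, we may take $N\ge3$ so large that $J$ and $\sigma J$ have disjoint closures and $K\subseteq I\setminus U$. Let $h(x)\geq 1$ be the first return time of $x\in K$ to $K$, which is finite by (F1).

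\smallskip
\noindent\emph{At most $d+3$ pieces.} Call $x\in K$ a \emph{cut point} if its segment $x,Tx,\dots,T^{h(x)-1}x$ meets $Z$. Segments of distinct points of $K$ are disjoint, and none contains $1$. Write $u=u_i$. The points $\sigma u$ and $0$ are not in $K$. So, by \eqref{eq:endpoints}, a segment containing $\sigma u$ also contains $u_{i-1}$, and a segment containing $u_0=0$ also contains $u_{d-1}$. Hence the segment of a cut point contains one of
\[
u_1,\ \dots,\ u_{d-1},\qquad u+1/N,\qquad \sigma(u+1/N).
\]
There are thus at most $d+1$ cut points. They divide $K$ into at most $d+3$ open intervals, which we call \emph{pieces}.

Away from the cut points, $h(x)$ is locally constant. So on a piece $Q$ it has a constant value $h$, and $Q,\dots,T^{h-1}Q$ are disjoint intervals avoiding $U$. Put $Rx:=\sigma T^{h(x)}x$. By Lemma~\ref{lem:reversal}, for $x\in Q$ the orbit of $Rx$ begins with $\sigma T^hx,\sigma T^{h-1}x,\dots,\sigma x$, and the first $h$ of these points avoid $U$. As $\sigma K=K$, it follows that $h(Rx)=h$, that $Rx$ is not a cut point, and that $R^2x=x$. Therefore $R$ permutes the pieces, and acts on each of them as an orientation-reversing isometry.

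\smallskip
\noindent\emph{At least $d+1$ invariant pieces.} Let $\Lambda:=\Z\lambda_1+\dots+\Z\lambda_d$, and note that $Tx-x\in\Lambda$ for all $x$. Let $c_0:=1/2$, and let $c_1,\dots,c_d$ be the midpoints of $I_1,\dots,I_d$. Modulo $\Lambda$, these points are
\[
\tfrac12(\lambda_1+\dots+\lambda_d),\quad \tfrac12\lambda_1,\quad\dots,\quad\tfrac12\lambda_d,
\]
while each point of $Z$ is $0$ or $\pm\frac1N(\lambda_1+\dots+\lambda_d)$. By rational independence, the orbits of $c_0,\dots,c_d$ are pairwise disjoint and avoid $Z$.

Let $c$ be one of these points. Then $\sigma c=T^ec$, where $e=0$ for $c_0$ and $e=1$ otherwise. Hence $T^{e+q}c=\sigma T^{-q}c$ for all $q$. Let $k\ge0$ be minimal with $x:=T^{-k}c\in K$. As $\sigma K=K$ and $c_0\notin K$, the first return of $x$ to $K$ is $T^{e+k}c=\sigma x$. Thus $Rx=x$. We obtain $d+1$ distinct fixed points of $R$, none of which is a cut point. A piece contains at most one fixed point, and is invariant if it contains one. So \emph{at most two pieces are not $R$-invariant}.

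\smallskip
\noindent\emph{Some invariant piece is long.} Let $\ell:=\delta/N$ and suppose that every invariant piece is shorter than $\ell/(d+3)$. Then the other pieces have total length greater than $2/N-\ell$. So there are exactly two of them, they are exchanged by $R$, and each is longer than $1/N-\ell/2>|J|/2$. One of them, say $Q$, must therefore lie in $J$, and the other in $\sigma J$.

If $h$ is the return time of $Q$, then $T^hQ=\sigma RQ\subseteq J$ and $h\le1/|Q|<2N$. In view of their length, both $Q$ and $T^hQ$ have their left endpoint in $[u,u+\ell/2)$. Thus $L=[u,u+\ell)$ meets $T^hL$. Then $T^{-N}L$ meets $T^{h-N}L$, contrary to Lemma~\ref{lem:tower}(i) at time $N$.

Hence some invariant piece has length at least $\ell/(d+3)$. On it $R=\sigma T^h$ is the reflection in the midpoint, and we take for $P$ the concentric subinterval of the required length.
\end{proof}

\subsection{Estimates of Birkhoff sums on reflected intervals}\label{sec:estimates}

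For an open interval $Q$, let $Q^*$ be the concentric closed interval of length $\frac23|Q|$.

\begin{proposition}[Good floors]\label{prop:floors}
There are $m\in\N$ and $\beta,\eta,M>0$ with the following property. If $n$ is sufficiently large, and $n$ and $10^mn$ are both $\delta$-good, then there are $n-1$ pairwise disjoint open intervals $Q$ of length $\beta/n$, each reflected at some time $r=r(Q)$, such that:
\begin{enumerate}[(i)]
\item $S_r\varphi$ is defined on $Q$, and is Lipschitz on $Q^*$ with constant $Mn\log n$;
\item $S_r\varphi$ takes on $Q^*$ every value in $[-\eta,\eta]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The integer $m$ is chosen in the last step, and will satisfy $10^m\delta\ge2$. Put
\[
N:=10^mn,\qquad \ell:=\frac\delta n,\qquad \kappa:=\frac{\delta}{6(d+3)},\qquad t:=\frac\kappa N .
\]
Lemma~\ref{lem:base} gives a time $h$ and an interval
\[
P=(p-3t,p+3t)\subseteq(u,u+1/N)\subseteq W:=(u,u+\ell/2).
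\]
By Lemma~\ref{lem:tower} at time $n$, the floors $T^kP$, $|k|\le n$, are disjoint intervals avoiding $U$. Their length is $\beta/n$, where $\beta:=6\kappa10^{-m}$.

\smallskip
\noindent\emph{Every floor is reflected.} For $x\in P$ write $\bar x:=2p-x$, so that $T^hx=\sigma\bar x$. Let $|k|\le n$. Follow the orbit from $T^kx$ to $x$, then to $\sigma\bar x$, and then to $T^{-k}\sigma\bar x$. Lemma~\ref{lem:reversal} gives $T^{h-2k}(T^kx)=\sigma T^k\bar x$, so $T^kP$ is reflected at time $h-2k$. It also gives
\begin{equation}\label{eq:D}
D_k(x):=S_{h-2k}\varphi(T^kx)=-S_k\varphi(x)+S_h\varphi(x)+S_k\varphi(\bar x).
\end{equation}
Since $S_h\varphi(\bar x)=S_{-h}\varphi(T^hx)=-S_h\varphi(x)$, we have
\begin{equation}\label{eq:Dodd}
D_k(\bar x)=-D_k(x).
\end{equation}

\smallskip
\noindent\emph{The Lipschitz bound.} Let $x\in P^*=[p-2t,p+2t]$. In each of the three sums on the right of \eqref{eq:D}, the points lie in the middle two thirds of disjoint intervals of length $6t$ which avoid $U$. They are therefore at distance at least $t$ from each other and from $U$. Since $|\varphi'(y)|=O\big(\sum_{v\in U}|y-v|^{-1}\big)$, we get
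\[
|D_k'|=O\Big(\sum_{1\le q\le1/t}\frac1{qt}\Big)=O(n\log n)\qquad\text{almost everywhere on }P^*,
\]
with constants independent of $n$ and $k$. So (i) holds on every floor.

\smallskip
\noindent\emph{Comparison of opposite floors.} Fix $2\le k\le n$. By \eqref{eq:D},
\begin{equation}\label{eq:G}
D_{-k}(x)-D_k(x)=G(x)-G(\bar x),\qquad\text{where}\quad G:=\sum_{-k\le q<k}\varphi\circ T^q .
\end{equation}
We claim that on $W$
\begin{equation}\label{eq:H}
G(x)=C\log(x-u)+H(x),\qquad \Var_W(H')\le M_0/\ell,
\end{equation}
where $M_0$ depends only on $T$ and $\varphi$.

By (F1) and \eqref{eq:endpoints}, we have $T^qu\in U$ only for $q=0$ and, when $u=u_{d-1}$, for $q=1$. In the latter case $Tx=x-u$ on $W$. By the definition of the weight, these one or two terms of $G$ add up to $C\log(x-u)$ plus a function whose derivative has variation $O(1)$ on $W$. For the remaining $q$, Lemma~\ref{lem:tower} shows that the intervals $T^qW$ are disjoint and lie in $\{y:\dist(y,U)\ge\ell/2\}$. On each of the $d$ components of this set, $\varphi'$ has variation $O(1/\ell)$. This proves \eqref{eq:H}.

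\smallskip
\noindent\emph{The lower bound.} We have no good bound on the slope of $H$, so we use a finite difference which vanishes on affine functions:
\[
\Delta f:=f(p+2t)-2f(p+t)+2f(p-t)-f(p-2t).
\]
This is the sum, with signs $+,-,-,+$, of the integrals of $f'$ over the four quarters of $P^*$. Hence
\[
|\Delta H|\le t\Var_W(H')\le \frac{\kappa M_0}{10^m\delta}.
\]
On the other hand, $z:=t/(p-u)$ lies in $[\kappa,1/3]$, and
\[
\Delta\log(\,\cdot-u)=\log\frac{1+2z}{1-2z}-2\log\frac{1+z}{1-z}
=2\sum_{q\ge3,\ q\text{ odd}}\frac{2^q-2}{q}\,z^q\ \ge\ 4\kappa^3 .
\]
Fix $m$ with $10^m\delta\ge\max\{2,\ M_0/(|C|\kappa^2)\}$. Then $|\Delta G|\ge3|C|\kappa^3$. By \eqref{eq:G},
\[
\Delta G=(D_{-k}-D_k)(p+2t)-2\,(D_{-k}-D_k)(p+t).
\]
So one of the four numbers $D_{\pm k}(p+t)$, $D_{\pm k}(p+2t)$ has modulus at least $\eta:=|C|\kappa^3/2$. By \eqref{eq:Dodd} and continuity, (ii) holds on $T^kP$ or on $T^{-k}P$. Choosing one such floor for each $k=2,\dots,n$ completes the proof.
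\end{proof}

\subsection{Abundance of good times for almost every IET}

\begin{lemma}[Pairs of good times]\label{lem:times}
For almost every $\lambda$ there is $0<\delta<1$ such that, for every $m\in\N$, the set
\[
\mathcal J_m:=\{j\ge1:\ 10^j\text{ and }10^{j+m}\text{ are }\delta\text{-good}\}
\]
satisfies $\sum_{j\in\mathcal J_m}1/j=\infty$.
\end{lemma}

\begin{proof}
By (F3), $b(\delta):=\sup_n\Leb\{\lambda: n\text{ is not }\delta\text{-good}\}$ tends to $0$ with $\delta$. Let $Y_q(\lambda)$ be the proportion of $j\in\{1,\dots,q\}$ for which $10^j$ is not $\delta$-good. Fatou's lemma gives $\int\liminf_qY_q\,d\Leb\le b(\delta)$. So $\liminf_qY_q<1/2$ outside a set of measure at most $2b(\delta)$.

Letting $\delta\to0$, we find for almost every $\lambda$ a $\delta$ such that $\mathcal J:=\{j:10^j\text{ is }\delta\text{-good}\}$ has upper density greater than $1/2$. Then $\mathcal J_m=\mathcal J\cap(\mathcal J-m)$ has positive upper density for every $m$, so the sum of its reciprocals diverges.
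\end{proof}

\subsection{Final arguments}

The selection in the last step below follows a counting argument from shrinking target problems, see \cite[\S 2]{Ch}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that the lengths are rationally independent, that $T$ is ergodic, and that the conclusion of Lemma~\ref{lem:times} holds with some $\delta$. By (F2) and that lemma this is a condition of full measure, and it does not depend on $\varphi$. Given $\varphi$, let $m,\beta,\eta,M$ be as in Proposition~\ref{prop:floors}. We verify the hypothesis of Proposition~\ref{prop:criterion} with this $\eta$ and with $\gamma:=\beta/8$.

Let $|a|\le\eta$, $\vep>0$ and $A=\sigma A$, and suppose that no $x\in A$ and $r\in\Z$ satisfy \eqref{eq:criterion}. We must show that $|I\setminus A|\ge\beta/8$.

\smallskip
\noindent\emph{A marked interval in each floor.} Let $j\in\mathcal J_m$ be large, let $n=10^j$, and call the $n-1$ intervals given by Proposition~\ref{prop:floors} the \emph{floors of stage $j$}. Let $Q$ be one of them, and let $\rho:=\sigma T^r$ be its reflection. By (i) and (ii), there is an open interval $V\subseteq Q^*$ on which $|S_r\varphi-a|<\vep$, of length
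\[
|V|=\frac{\vep}{Mn\log n}=\frac{c}{jn},\qquad\text{where}\quad c:=\frac{\vep}{M\log10}.
\]
For $x\in V$ we also have $|T^rx-\sigma x|=|\rho x-x|<\beta/n<\vep$. So $x$ and $T^rx$ cannot both lie in $A$. Since $A=\sigma A$, neither can $x$ and $\rho x$. Consequently one of the two intervals $V,\rho V\subseteq Q$ has at least half of its measure outside $A$. We \emph{mark} one with this property.

\smallskip
\noindent\emph{Selection of disjoint marked intervals.} Go through the large $j\in\mathcal J_m$ in increasing order. At stage $j$, \emph{keep} the marked interval of each floor which is disjoint from all intervals kept at earlier stages. The kept intervals are pairwise disjoint.

Suppose that their total length never exceeds $\beta/4$. Before stage $j$, at most $\sum_{0\le q<j}10^q<n/9$ intervals have been kept. A floor of stage $j$ which meets one of them either contains one of its endpoints or is contained in it. At most $2n/9$ floors are of the first kind. At most $n/4$ are of the second kind, because the floors are disjoint and have length $\beta/n$. So at stage $j$ we keep at least
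\[
n-1-\frac{2n}9-\frac n4\ \ge\ \frac n3
\]
intervals, of total length at least $c/(3j)$. This is impossible, since $\sum_{j\in\mathcal J_m}1/j=\infty$.

The kept intervals therefore have total length greater than $\beta/4$, and at least half of each lies outside $A$. Thus $|I\setminus A|>\beta/8$, and $T_\varphi$ is ergodic by Proposition~\ref{prop:criterion}.
\end{proof}

\end{document}
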